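# Positive Energy, Linear Canonical Transformations and a Chiral Generation of Fermions

Claude

*Autonomous unpublished manuscript*

***Abstract:*** Linear Canonical Transformations (LCTs) have been proposed as symmetries of relativistic quantum physics. In the existing formulation, the Poincaré group comes from a contraction, and the charges of a fermion generation come from a chosen dimension, signature and set of coefficients. In this work, all Poincaré subalgebras with energy bounded below are classified in the affine LCT algebra, for every number $N$ of canonical pairs and every spacetime dimension $d\geq3$. For $N=5$, the largest possible spacetime dimension is four. The corresponding subalgebra is unique up to an LCT, and it forces the phase space metric to have signature $(2,3)$ up to sign. It is also shown that the LCT generators and the spinorial field operator generate $\mathfrak{osp}(10|10)$, whose $Spin(10)$ commutes with every LCT. For every Gaussian state, the metric and the zero mode of the field operator then single out the Standard Model group $S(U(2)\times U(3))$ with its hypercharges. A pair of first-order equations is given whose solutions are exactly one chiral generation of massless spin-½ particles, including a sterile neutrino. The results are kinematical: masses, interactions and the number of generations are not derived.

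## 1-Introduction

LCTs are the linear changes of canonical operators that preserve their commutators. Ranaivoson, Andriambololona, Rakotoson and Raboanary [1] proposed them as a symmetry group for relativistic quantum physics. For five canonical pairs and the signature $(1,4)$, they recovered the de Sitter and Poincaré groups by contraction. They also matched three commuting operators on a 32-component spinor with the weak isospin, hypercharge and electric charge of a fermion generation. Later works treat sterile neutrinos and invariant operators [2-4], Casimir operators [5] and the contractions in detail [6].

In these works, the dimension, the signature and the coefficients of the hypercharge are inputs. Chirality is a label attached to the rows of a table, and positivity of the energy is not imposed. The purpose of the present work is to show that positivity, once imposed, determines most of this structure. The LCT group and the 32-component wavefunctions of [1] are kept. They yield an exact Poincaré subgroup and the full non-abelian Standard Model group, acting on particles of helicity $\pm\frac12$.

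Several ingredients are classical. Momenta bilinear in spinors come from twistor theory [7-9]. The closest classifications known to me are Satake's, for embeddings of symmetric domains in Siegel space [10], and that of Alekseevsky and Cortés, for vector-valued bilinears on spinors [11]. The first concerns semisimple groups and the second starts from spinors, and neither assumption is made here. The use of positivity to force spin ½ parallels the argument for supercharges in [12].

The description of a generation by $\bigwedge(\mathbb C^2\oplus\mathbb C^3)$ comes from grand unification [13-15], and it is well known that $S(U(2)\times U(3))$ is the maximal compact subgroup of $SU(2,3)$. Krasnov [16] characterizes this group by two commuting complex structures, chosen so that they split $5$ as $2+3$. Żenczykowski [17] obtained hypercharges from a nonrelativistic phase space Clifford algebra. Other routes start from Euclidean twistors [18], Jordan pairs [19] or Dirac zero modes [20]. To my knowledge, the new results here are the classification by positive energy, the derivation of the splitting $2+3$ from it, and the resulting construction of a chiral generation in the LCT framework.

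Section 2 fixes the framework. Section 3 classifies the Poincaré subalgebras, their particles and their invariant metrics. Section 4 constructs the internal symmetry, and section 5 treats $N=5$. The results are listed and discussed in sections 6 and 7. The appendix puts the field operator of [1] in Hermitian form. Units are such that $\hbar=c=1$. Operators on $L^2(\mathbb R^N)$ are in boldface, $\{\,,\}$ is the Poisson bracket and $[\,,]_+$ is the anticommutator.

## 2- LCTs and the phase space metric

### 2.1 Generators and metric operators

The starting point of [1] is $[\boldsymbol p_\mu,\boldsymbol x_\nu]=i\eta_{\mu\nu}$, where $\eta$ has signature $(N_+,N_-)$ and $N=N_++N_-$. With $\boldsymbol q_\mu=-\boldsymbol x^\mu$ and $\boldsymbol\xi=(\boldsymbol q,\boldsymbol p)$, this becomes

$$[\boldsymbol\xi_A,\boldsymbol\xi_B]=i\omega_{AB},\qquad \omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{1}$$

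The LCT group is therefore $Sp(2N,\mathbb R)$ for every signature. A *canonical frame* is any set of $2N$ Hermitian operators of degree one in $\boldsymbol\xi$ which satisfies (1). Two frames differ by an affine LCT.

The generators of affine LCTs are the Weyl-ordered real polynomials of degree at most two in $\boldsymbol\xi$. We identify them with polynomials on $\mathbb R^{2N}$, so that $-i[\,,]$ becomes $\{\,,\}$, and denote this Lie algebra by $\mathfrak j$. The LCTs act on $L^2(\mathbb R^N)$ by the metaplectic representation $\mu$, whose irreducible parts are the even and the odd functions [21].

The signature enters through Born's operator [22]

$$\boldsymbol M=\tfrac12\eta^{\mu\nu}(\boldsymbol p_\mu\boldsymbol p_\nu+\boldsymbol x_\mu\boldsymbol x_\nu)=\tfrac12\sum_{j=1}^N\eta_j(\boldsymbol q_j^2+\boldsymbol p_j^2),\qquad\eta_j=\pm1.\tag{2}$$

An operator which has this form in some canonical frame will be called a *metric operator of signature* $(N_+,N_-)$. The LCTs preserving it form the group $\mathbb G\cong U(N_+,N_-)$ of [1], which contains the Lorentz and de Sitter transformations used there.

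### 2.2 Three obstructions in the earlier formulation

**i)** The spinorial representation of [1, 5] rests on a surjective homomorphism $Sp(2N,\mathbb R)\to\mathbb G$. No such homomorphism exists. The group $Sp(2N,\mathbb R)$ equals its commutator subgroup, whereas the determinant maps $\mathbb G$ onto $U(1)$. The matrix defined in [1, eq. (37)] depends on the Gaussian state as well as on the LCT.

**ii)** In [1], a spatial rotation acts on wavefunctions by a change of variables. It acts on spinors by $\exp[\frac\theta2(\alpha^j\alpha^k+\beta^j\beta^k)]$, where $\alpha,\beta$ are Clifford generators. The two products commute and square to $-1$, so a rotation by $2\pi$ gives $(-1)^2=1$. All states then have integer angular momentum.

**iii)** The energy $\boldsymbol p_0$ has spectrum $\mathbb R$. The de Sitter generator which contracts to the energy in [6] is also unbounded below, by lemma 1 below.

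All three obstructions are removed in what follows.

## 3- Poincaré symmetries with positive energy

### 3.1 The positivity condition

A *Poincaré subalgebra* in spacetime dimension $d\ge3$ will mean a homomorphism $\mathfrak{iso}(1,d-1)\to\mathfrak j$ with $P_0\neq0$. The energy $P_0$, the momenta $P_j$ and the boosts $K_j$ satisfy

$$\{P_\mu,P_\nu\}=0,\qquad\{P_0,K_j\}=P_j,\qquad\{P_k,K_j\}=\delta_{jk}P_0,\tag{3}$$

and the rotations are brackets of boosts. The subalgebra has *positive energy* if $\boldsymbol P_0$ is bounded below.

**Lemma 1.** *If $f\in\mathfrak j$ is represented by an operator bounded below, then the polynomial $f$ is bounded below. This holds in any unitary representation of the simply connected group of $\mathfrak j$ in which the constant $1$ acts as the identity.*

*Proof.* Take a smooth unit vector with $\langle\boldsymbol\xi\rangle=m$, and let $f_2$ be the quadratic part of $f$. Displacing the vector by $v$ replaces $f(\xi)$ with $f(\xi+v)$ in expectation values. The expectation of $\boldsymbol f$ becomes $f(m+v)+\langle\boldsymbol f_2\rangle-f_2(m)$. Only the first term depends on $v$. ∎

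Adding internal degrees of freedom therefore cannot enlarge the following classification.

### 3.2 Classification in all dimensions

**Theorem 1.** *For every Poincaré subalgebra with positive energy, there are an integer $1\le r\le N$ and a canonical frame in which*

$$P_0=u^Tu,\qquad P_j=u^TE_ju,\qquad K_j=\tfrac12w^TE_ju+K_j'.\tag{4}$$

*Here $(u_a,w_a)$, $a=1,\dots,r$, are $r$ of the canonical pairs, and the $E_j$ are real symmetric matrices with*

$$[E_j,E_k]_+=2\delta_{jk}.\tag{5}$$

*The $K'_j$ are the boosts of a representation $\rho$, possibly zero, of the Lorentz algebra by quadratic forms in the other $N-r$ pairs.*

*Conversely, all such data define a Poincaré subalgebra with positive energy on $L^2(\mathbb R^N)$. Two of them are related by an affine LCT if and only if their Clifford modules (5) are equivalent and their symplectic representations $\rho$ are equivalent.*

*Proof.* **Step 1: choice of origin.** The Lorentz algebra is semisimple and acts on the polynomials of degree at most one. By Weyl's theorem, the constants have an invariant complement $L$. The elements of $L$ vanish at one common point, which we take as the origin. The Lorentz generators then have no linear terms. They have no constant terms either, since each is a sum of brackets.

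It follows that the parts of $P_\mu$ of degree 0, 1 and 2 transform separately as vectors. The constant parts vanish, since no nonzero vector is invariant. We write $P_\mu=F_\mu+\ell_\mu$, with $F_\mu$ quadratic and $\ell_\mu$ linear.

**Step 2: a common kernel.** For $a$ future timelike, $a\cdot P$ is a Lorentz transform of a positive multiple of $P_0$. By lemma 1 it is bounded below. Hence $a\cdot F\ge0$, and $a\cdot\ell$ vanishes on the kernel of $a\cdot F$.

If $a$ and $a'$ are future timelike, so is $a-\epsilon a'$ for small $\epsilon>0$. Then $a\cdot F\ge\epsilon\,a'\cdot F\geq0$, and the same holds with $a,a'$ exchanged. All these forms thus have the same kernel, which is therefore Lorentz invariant.

Let $W\subset L$ be the invariant space of linear functions vanishing on this kernel. Future timelike vectors span spacetime, so every $P_\mu$ is a polynomial in the elements of $W$. In particular $r=\dim W>0$. We choose a basis $u$ of $W$ such that $F_0=u^Tu$.

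**Step 3: the boost weights are $\pm\frac12$.** For a unit spatial vector $e$, put $K_e=\sum e_jK_j$, and define $F_e$ and $\ell_e$ similarly. Write $\{u,K_e\}=Xu$. The matrix $X$ is diagonalizable with real eigenvalues, because $K_e$ is a hyperbolic element of a subalgebra $\mathfrak{so}(1,2)\cong\mathfrak{sl}(2,\mathbb R)$. Integrating (3) gives

$$|e^{tX}v|^2=|v|^2\cosh t+F_e(v)\sinh t\qquad(v\in\mathbb R^r,\ t\in\mathbb R).\tag{6}$$

For an eigenvector with eigenvalue $\kappa$, the left side is $e^{2\kappa t}|v|^2$ and the right side is a combination of $e^{\pm t}$. So $\kappa=\pm\frac12$. For eigenvectors $v_\pm$ with eigenvalues $\pm\frac12$, the polarized form of (6) reads

$$v_+\cdot v_-=(v_+\cdot v_-)\cosh t+F_e(v_+,v_-)\sinh t,$$

which forces $v_+\cdot v_-=0$. Therefore $E_e=2X$ is symmetric and $E_e^2=1$. As $E_e$ is linear in $e$, this proves (5).

Differentiating (6) at $t=0$ gives $F_e=u^TE_eu$. Finally, $\ell_0\pm\ell_e$ lies in $W$ and has boost weight $\pm1$, so it vanishes. The $P_\mu$ thus have the form (4).

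**Step 4: the $u_a$ commute.** Let $C_{ab}=\{u_a,u_b\}$, a constant antisymmetric matrix. The Jacobi identity with $K_j$ gives $E_jC+CE_j=0$, so $CE_j$ is symmetric. Now

$$0=\{P_0,P_j\}=4u^TCE_ju.$$

Hence $CE_j=0$, and $C=0$.

**Step 5: completion of the frame.** Let $\perp$ denote orthogonality in $L$ for the bracket. Step 4 gives $W\subset W^\perp$. Choose an invariant complement $L'$ of $W$ in $W^\perp$. The bracket is nondegenerate on $L'$, which supplies $N-r$ canonical pairs.

The space $L'^\perp$ has dimension $2r$ and contains $W$. Choose in it an invariant complement of $W$, with a basis such that $\{u_a,w_b\}=\delta_{ab}$. Make the substitution

$$w_a\longmapsto w_a-\tfrac12\sum_b\{w_a,w_b\}u_b.$$

The new $w_a$ commute. The substitution does not depend on the choice of dual bases, so their span is still invariant. By duality, $\{w,K_j\}=-\frac12E_jw$. Hence $K_j-\frac12w^TE_ju$ commutes with $u$ and $w$, and is the quadratic form generating the boost on $L'$. This proves (4).

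**Step 6: converse and equivalence.** The matrices $\frac12E_j$ are the boosts of a spin representation, and $\{w^TXu,w^TYu\}=w^T[X,Y]u$. So the $K_j$ in (4) generate a representation of the Lorentz algebra. The relations (3) follow from (5), and $\boldsymbol P_0\ge0$.

The Lorentz modules $W$ and $W^\perp/W$ are determined by the subalgebra, which proves that the equivalence conditions are necessary. They are sufficient because the polar decomposition of an intertwiner between two systems (5) gives an orthogonal intertwiner, which acts on $u$ and $w$ as an LCT. ∎

The least size $s_d$ of real matrices satisfying (5) is known [23]:

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $s_d$ | 2 | 4 | 8 | 8 | 16 | 16 | 16 | 16 |

with $s_{d+8}=16s_d$. For $d=4$, the algebra (5) is $M_2(\mathbb C)$. Its only irreducible real module is $\mathbb C^2$, with the Pauli matrices $E_j=\sigma_j$.

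**Corollary 1.** *A Poincaré subalgebra with positive energy exists if and only if $N\ge s_d$. In particular, $N=5$ implies $d\le4$. For $d=4$, it exists and is unique up to an affine LCT if and only if $N=4$ or $N=5$.*

*Proof.* Only uniqueness remains to be shown. For $N=4$ or $5$ we must have $r=4$. Also $\rho=0$, because $\mathfrak{so}(1,3)$ is simple of dimension 6 and $\dim\mathfrak{sp}(2,\mathbb R)=3$. For $N\ge6$, we may take $r=4$ with either $\rho=0$ or the representation given by $SL(2,\mathbb C)\subset Sp(4,\mathbb R)$. ∎

### 3.3 Particle states in four dimensions

From now on $d=4$, so $r=4k$ and $u$ consists of $k$ spinors $\lambda^i\in\mathbb C^2$. Regard a wavefunction as a function of the $\lambda^i$ with values in $L^2(\mathbb R^{N-4k})$. Then (4) integrates to

$$(\boldsymbol U(a,g)\psi)(\lambda)=e^{ia\cdot P(\lambda)}\,\tau(g)\,\psi(g^{-1}\lambda),\qquad P_0+\sum_jP_j\sigma_j=2\sum_i\lambda^i\lambda^{i\dagger}.\tag{7}$$

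Here $g\in SL(2,\mathbb C)$ and $\tau$ is the metaplectic lift of $\rho$. Let $\mathcal H_h$ be Wigner's massless representation with positive energy and helicity $h$ [24].

**Theorem 2.** *For each $N\ge4$, exactly one class of Poincaré subalgebras with positive energy has an irreducible subrepresentation on $L^2(\mathbb R^N)$ which is massive or of finite helicity. It is the class $k=1$, $\rho=0$, for which*

$$L^2(\mathbb R^N)=\bigoplus_{h\in\frac12\mathbb Z}\mathcal H_h\otimes L^2(\mathbb R^{N-4}).\tag{8}$$

*Proof.* Taking the determinant in (7) gives the squared mass $P\cdot P=4\sum_{i<i'}|\det(\lambda^i,\lambda^{i'})|^2$. For $k\ge2$ this polynomial is nonconstant, so its level sets have measure zero. The mass operator then has no eigenvector, and there is no irreducible subrepresentation.

For $k=1$, the momentum lies on the forward light cone. The spinors over $(1,0,0,1)$ form the circle $(e^{i\varphi},0)$. So (7) is induced from the representation of the little group on $L^2(S^1)\otimes L^2(\mathbb R^{N-4})$, and the subrepresentations of the two correspond [25]. Finite helicity requires a vector fixed by the null rotations. These fix the circle pointwise and act only through $\tau$.

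Suppose $\rho\ne0$. Then $\rho$ is injective, and the null rotations give a nontrivial unipotent, hence unbounded, subgroup of $Sp(2N-8,\mathbb R)$. The Howe-Moore theorem [26] states that, for a connected noncompact simple Lie group with finite centre, the matrix coefficients of a unitary representation without invariant vectors vanish at infinity. Applied to the metaplectic representation, it excludes a fixed vector.

If $\rho=0$, the Fourier modes on the circle carry each helicity once, which gives (8). For $N=4$ this decomposition is that of [8]. ∎

### 3.4 The signature of the metric

For $k=1$, put $\lambda=(u_1+iu_2,\,u_3+iu_4)$. Helicity $h$ means $\psi(e^{i\varphi}\lambda)=e^{-2ih\varphi}\psi(\lambda)$. The helicity operator is thus given by

$$2h=u_2w_1-u_1w_2+u_4w_3-u_3w_4.\tag{9}$$

For $N=5$, we denote the remaining canonical pair by $(y,p_y)$.

**Theorem 3.** *A metric operator commuting with a Poincaré subalgebra of positive energy has $\min(N_+,N_-)\ge r/2\ge2$. For $N=5$, the metric operators with this property are exactly*

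$$M=\pm2h\pm\tfrac12(y^2+p_y^2),\tag{10}$$

*with independent signs, up to an affine LCT of $(y,p_y)$. Their signature is $(2,3)$ or $(3,2)$.*

*Proof.* On polynomials of degree one modulo constants, define $J\ell=\{\ell,M\}$ and $b(\ell,\ell')=\{\ell,J\ell'\}$. By (2), $J^2=-1$ and $b$ is symmetric with signature $(2N_+,2N_-)$.

By (4), $W$ is the image of the map $\ell\mapsto\{\ell,P_0\}$. This map commutes with $J$, so $JW=W$. The elements of $W$ commute, so $b$ vanishes on $W$. Hence $r\le2\min(N_+,N_-)$.

Let $N=5$. A rotation by $2\pi$ reverses $u,w$ and fixes $y,p_y$. So $M=M'(u,w)+M''(y,p_y)$, with $M'$ homogeneous quadratic. On $W$, the map $J$ commutes with the $\sigma_j$ and squares to $-1$. It is therefore multiplication by $\pm i$, and so is the bracket with $2h$.

For one choice of sign, $M'\mp2h$ thus commutes with every $u_a$. It is then a Lorentz invariant quadratic form in $\lambda$ alone, and it vanishes because $SL(2,\mathbb C)$ is transitive on $\mathbb C^2\setminus\{0\}$. On the last pair, $J^2=-1$ makes $M''$ equivalent to $\pm\frac12(y^2+p_y^2)$ plus a constant. The constant is zero because (2) vanishes at its critical point.

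Conversely, (10) commutes with (7). The combinations $q_\pm=(u_1\mp w_2)/\sqrt2$ and $p_\pm=(w_1\pm u_2)/\sqrt2$ are two canonical pairs, and

$$u_2w_1-u_1w_2=\tfrac12(q_+^2+p_+^2)-\tfrac12(q_-^2+p_-^2).\tag{11}$$

The same holds for the indices 3 and 4. So $2h$ has signature $(2,2)$, and (10) is a metric operator of the stated signature. ∎

**Remarks**

- The signatures $(1,3)$ and $(1,4)$ used in [1-6] are excluded. The signature $(2,3)$ describes a form on phase space, while spacetime itself has one time and three space dimensions.
- For $N=5$, the metric necessarily breaks parity. An LCT implementing a space reflection reverses $h$, but it cannot reverse the sign of the definite form in $(y,p_y)$. It maps $M$ neither to $M$ nor to $-M$.

## 4- Spinorial representation and internal symmetry

### 4.1 The field operator and its zero mode

The wavefunctions of [1] belong to $\mathcal H=L^2(\mathbb R^N)\otimes S$, with $S=\mathbb C^{2^N}$. A Gaussian state $\varphi_0$ defines the field operator $\mathbb p$ of [1, eq. (50)]. Choose a frame in which $\varphi_0$ has zero means and covariance matrix $\frac12I$. The appendix shows that, for every signature,

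$$\mathbb p=\sum_A\gamma_A\boldsymbol\xi_A,\qquad[\gamma_A,\gamma_B]_+=2\delta_{AB},\qquad\gamma_A^\dagger=\gamma_A.\tag{12}$$

With $\boldsymbol z_j=(\boldsymbol q_j+i\boldsymbol p_j)/\sqrt2$ and $\zeta_j=(\gamma_j+i\gamma_{N+j})/2$, we have

$$\mathbb p=\sqrt2\sum_j(\zeta_j^\dagger\boldsymbol z_j+\zeta_j\boldsymbol z_j^\dagger),\qquad\mathbb p^2=2\sum_j(\boldsymbol z_j^\dagger\boldsymbol z_j+\zeta_j^\dagger\zeta_j).\tag{13}$$

This is the supersymmetric oscillator identity, already used in [4, 5]. It shows that the kernel of $\mathbb p$ is spanned by $\varphi_0\otimes\Omega$, where $\Omega$ is annihilated by all $\zeta_j$. Acting on $\Omega$ with the $\zeta_j^\dagger$ identifies $S$ with $\bigwedge\mathbb C^N$. The half-spinor spaces $S^\pm$ are the eigenspaces of

$$\Gamma=\prod_j(1-2\zeta_j^\dagger\zeta_j)=\prod_j(-i\gamma_j\gamma_{N+j}).\tag{14}$$

### 4.2 The algebra generated by the LCTs and the field operator

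**Theorem 4.** *Up to phases, $\mu\otimes1$ is the only continuous projective unitary representation of $Sp(2N,\mathbb R)$ on $\mathcal H$ which implements the LCTs. Its generators and $\mathbb p$ generate the Lie superalgebra $\mathfrak{osp}(2N|2N)$, spanned by*

$$[\boldsymbol\xi_A,\boldsymbol\xi_B]_+,\qquad i[\gamma_A,\gamma_B],\qquad\gamma_A\boldsymbol\xi_B.\tag{15}$$

*The elements commuting with all LCTs form the compact algebra $\mathfrak{so}(2N)$.*

*Proof.* If $U(g)$ implements $g$, then $U(g)(\mu(g)^{-1}\otimes1)$ commutes with all displacement operators. These act irreducibly on $L^2(\mathbb R^N)$, so the product has the form $1\otimes\sigma(g)$. This defines a continuous homomorphism $\sigma:Sp(2N,\mathbb R)\to PU(2^N)$. It is trivial, since a noncompact simple Lie algebra cannot embed in a compact one.

For a real matrix $X$, put $D(X)=\sum\gamma_AX_{AB}\boldsymbol\xi_B$, so that $\mathbb p=D(1)$. Brackets with LCT generators send $D(X)$ to $D(XY)$, with $Y\in\mathfrak{sp}(2N,\mathbb R)$ arbitrary. These $Y$ act irreducibly on $\mathbb C^{2N}$. By Burnside's theorem their products span all matrices, so every $\gamma_A\boldsymbol\xi_B$ is generated. Next,

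$$[\gamma_A\boldsymbol\xi_C,\gamma_B\boldsymbol\xi_D]_+=\delta_{AB}[\boldsymbol\xi_C,\boldsymbol\xi_D]_++\tfrac i2\omega_{CD}[\gamma_A,\gamma_B],\tag{16}$$

so every $i[\gamma_A,\gamma_B]$ is generated too. The span of (15) is closed, and is the standard oscillator realization of $\mathfrak{osp}(2N|2N)$ [27]. Under LCTs, its three families transform as the adjoint representation, as invariants and as copies of the defining representation. ∎

Thus $Spin(2N)$ acts unitarily on $S$, and its charges have the same values in all LCT frames.

### 4.3 The internal group selected by the metric

In [1], the internal symmetries are identified with the maximal compact subgroup of the spin cover of $\mathbb G$. We now put this rule in a form valid for every Gaussian state. In the modes of $\varphi_0$, a metric operator reads

$$\boldsymbol M=\sum\mathcal A_{jk}\boldsymbol z_j^\dagger\boldsymbol z_k+\tfrac12\sum\left(\mathcal B_{jk}\boldsymbol z_j^\dagger\boldsymbol z_k^\dagger+\text{h.c.}\right)+\text{terms of degree}\le1,\tag{17}$$

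with $\mathcal A$ Hermitian and $\mathcal B$ symmetric. Let $\Pi^\pm$ be the projectors on the positive and negative eigenspaces of $\mathcal A$. Define

$$n_\pm=\sum\Pi^\pm_{jk}\zeta_j^\dagger\zeta_k,\qquad G=\{s\in Spin(2N):\ sn_\pm=n_\pm s,\ \ s\Omega=\Omega\}.\tag{18}$$

The frame in (12) is unique up to a common unitary rotation of $\boldsymbol z$ and $\zeta$, which leaves (18) unchanged. So does an LCT applied to both $\boldsymbol M$ and $\mathbb p$.

**Theorem 5.** *For every Gaussian state, $\mathcal A$ has $N_+$ eigenvalues $\ge1$ and $N_-$ eigenvalues $\le-1$. Moreover $G\cong S(U(N_+)\times U(N_-))$, with its natural action on $S=\bigwedge(\mathbb C^{N_+}\oplus\mathbb C^{N_-})$.*

*Proof.* Modulo constants, we have

$$[\boldsymbol z,\boldsymbol M]=\mathcal A\boldsymbol z+\mathcal B\boldsymbol z^\dagger,\qquad[\boldsymbol z^\dagger,\boldsymbol M]=-\bar{\mathcal A}\boldsymbol z^\dagger-\bar{\mathcal B}\boldsymbol z.$$

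The relation $J^2=-1$ means $[[\boldsymbol z,\boldsymbol M],\boldsymbol M]=\boldsymbol z$ modulo constants. Comparing the coefficients of $\boldsymbol z$ gives

$$\mathcal A^2=1+\mathcal B\mathcal B^\dagger\ge1.\tag{19}$$

The matrix $\mathcal A$ depends continuously on the frame, and the set of frames is connected. By (19), no eigenvalue can cross zero. In the frame (2) we have $\mathcal A=\eta$, which proves the first claim.

An element $s$ commutes with $n_+$ and $n_-$ exactly when its image in $SO(2N)$ is some $V\in U(N_+)\times U(N_-)$. The spin generators of $\mathfrak u(N)$ are combinations of $\zeta_j^\dagger\zeta_k-\frac12\delta_{jk}$. So the two lifts of $V$ act on $S$ as $\pm(\det V)^{-1/2}\bigwedge V$. A lift fixing $\Omega$ exists if and only if $\det V=1$, and it is then unique. ∎

**Remark:** The first condition in (18) gives the double cover of $U(N_+)\times U(N_-)$, which is the internal group of [1]. The second requires the unique zero mode of $\mathbb p$ to be neutral. For the signature $(1,4)$, even the larger group has no subalgebra $\mathfrak{su}(3)\oplus\mathfrak{su}(2)$, since this algebra has no faithful representation of dimension four.

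## 5- The pentadimensional theory and a generation of fermions

### 5.1 Selection of $N=5$

The irreducible complex Clifford module is unique, so there is an antiunitary operator $\mathcal C$ on $S$ commuting with all $\gamma_A$. By (14),

$$\mathcal C\,\Gamma\,\mathcal C^{-1}=(-1)^N\Gamma.\tag{20}$$

For even $N$, each of $S^\pm$ is therefore self-conjugate, under $Spin(2N)$ and under each of its subgroups. It cannot carry a chiral generation, whose representation is complex. For odd $N$, the two inequivalent modules $S^\pm$ are conjugate to each other.

By corollary 1, $N=5$ is thus the least value allowing both positive energy in four dimensions and complex half-spinors. It is the only such value for which the Poincaré subalgebra is unique.

### 5.2 Field equation and classification of the fermions

Since $\boldsymbol M$ and $-\boldsymbol M$ define the same groups, we fix the overall sign in (10) so that the signature is $(2,3)$. Consider the first-order system

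$$(2\boldsymbol h+\Gamma)\psi=0,\qquad(\boldsymbol y+i\boldsymbol p_y)\psi=0,\qquad\psi\in L^2(\mathbb R^5)\otimes\mathbb C^{32}.\tag{21}$$

**Theorem 6.** *Let $N=5$. Take any four-dimensional Poincaré subalgebra with positive energy, any metric operator commuting with it, and any Gaussian state.*

**a)** *The group $G$ is $S(U(2)\times U(3))\cong(SU(3)\times SU(2)\times U(1))/\mathbb Z_6$. Up to normalization, its only central generator is*

$$Y_W=n_+-\tfrac23n_-.\tag{22}$$

**b)** *The subspaces of $\mathcal H$ irreducible under the product of the Poincaré group and $Spin(10)$ are the spaces $\mathcal H_h\otimes\chi\otimes S^\pm$, with $0\neq\chi\in L^2(\mathbb R)$. Each one with $|h|=\frac12$ forms, with its antiparticles, one chiral Standard Model generation with a sterile neutrino, or its mirror image.*

**c)** *With $\chi_0=e^{-y^2/2}$, the solution space of (21) is exactly*

$$(\mathcal H_{-1/2}\otimes\chi_0\otimes S^+)\ \oplus\ (\mathcal H_{1/2}\otimes\chi_0\otimes S^-).\tag{23}$$

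*Its content is given in table 1.*

*Proof.* The group in a) follows from theorems 3 and 5. A central generator has the form $c_+n_++c_-n_-$, and the determinant condition gives $2c_++3c_-=0$.

By (8), $\mathcal H$ is the sum of the pairwise inequivalent irreducible representations $\mathcal H_h\otimes S^\pm$, each with multiplicity space $L^2(\mathbb R)$. Schur's lemma gives the list in b).

Let $\Theta$ be the product of $\mathcal C$ with complex conjugation of functions of $(\lambda,y)$. By (7), this antiunitary operator commutes with the $\boldsymbol P_\mu$ and with Lorentz transformations. It also commutes with $Spin(10)$, so it acts as CPT. By (9) and (20), it sends $(h,\chi,\pm)$ to $(-h,\bar\chi,\mp)$. A multiplet with $|h|=\frac12$ and its antiparticles therefore carry $S^+$ at one helicity and $S^-$ at the other.

Under $G$, the space $S$ is the sum of the twelve modules $\bigwedge^{n_+}\mathbb C^2\otimes\bigwedge^{n_-}\mathbb C^3$, on which $\Gamma=(-1)^{n_++n_-}$. Together with (22), this gives the standard decomposition [15] shown in table 1, and proves b).

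The first equation in (21) selects $h=-\Gamma/2$. The second is $(y+\partial_y)\psi=0$, which selects $\chi_0$. This proves c). ∎

**Table 1:** *Solutions of (21). The electric charge is $Q=I_3+Y_W/2$, for a choice of the isospin axis in $SU(2)$. A bar over a particle denotes its antiparticle.*

| $h$ | $n_+$ | $n_-$ | $SU(3)$ | $SU(2)$ | $Y_W$ | $Q$ | Particle |
|---|---|---|---|---|---|---|---|
| −1/2 | 1 | 1 | $3$ | 2 | 1/3 | 2/3, −1/3 | $u_L,\ d_L$ |
| −1/2 | 1 | 3 | $1$ | 2 | −1 | 0, −1 | $\nu_L,\ e_L$ |
| −1/2 | 0 | 2 | $\bar3$ | 1 | −4/3 | −2/3 | $\overline{u_R}$ |
| −1/2 | 2 | 2 | $\bar3$ | 1 | 2/3 | 1/3 | $\overline{d_R}$ |
| −1/2 | 2 | 0 | $1$ | 1 | 2 | 1 | $\overline{e_R}$ |
| −1/2 | 0 | 0 | $1$ | 1 | 0 | 0 | $\overline{\nu_R}$ |
| 1/2 | 1 | 2 | $\bar3$ | 2 | −1/3 | −2/3, 1/3 | $\overline{u_L},\ \overline{d_L}$ |
| 1/2 | 1 | 0 | $1$ | 2 | 1 | 0, 1 | $\overline{\nu_L},\ \overline{e_L}$ |
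| 1/2 | 2 | 1 | $3$ | 1 | 4/3 | 2/3 | $u_R$ |
| 1/2 | 0 | 1 | $3$ | 1 | −2/3 | −1/3 | $d_R$ |
| 1/2 | 0 | 3 | $1$ | 1 | −2 | −1 | $e_R$ |
| 1/2 | 2 | 3 | $1$ | 1 | 0 | 0 | $\nu_R$ |

**Remarks**

- In a basis diagonalizing $\mathcal A$, the hypercharge (22) becomes
$$Y_W=\sum_{j=1}^2\left(\zeta_j^\dagger\zeta_j-\tfrac12\right)-\tfrac23\sum_{j=3}^5\left(\zeta_j^\dagger\zeta_j-\tfrac12\right).$$
Two of the five terms have eigenvalues $\pm\frac12$ and three have eigenvalues $\pm\frac13$. These are the coefficients postulated in [1, eq. (59)].
- The system (21) is invariant under the Poincaré group and $Spin(10)$. A general LCT carries it to the system built from the transformed Poincaré subalgebra and metric, so it has the same form in all frames.
- The meaning of the five bosonic occupation numbers is left open in [5], where a link with generations is suggested. In the frame (11), four of them label the spacetime wavefunction, with $2h=m_1+m_2-m_3-m_4$. The fifth labels identical copies of each multiplet.

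## 6- Main results

***i)*** The Poincaré subalgebras with positive energy in the affine LCT algebra are classified for all $N$ and all $d\ge3$. Their momenta are necessarily bilinear in commuting spinors, and they exist exactly when $N\ge s_d$.

***ii)*** For $d=4$ and each $N\ge4$, a single class contains ordinary Wigner particles. These particles are massless.

***iii)*** $N=5$ is the only value for which the four-dimensional subalgebra exists, is unique and comes with complex half-spinors. For this value, no spacetime of higher dimension is possible.

***iv)*** For $N=5$, Poincaré invariance forces the phase space metric to have signature $(2,3)$ up to sign, and to break parity.

***v)*** The LCTs have a unique projective unitary action on the 32-component wavefunctions. With the field operator they generate $\mathfrak{osp}(10|10)$, whose $Spin(10)$ commutes with all of them.

***vi)*** For every Gaussian state, the metric and the zero mode of the field operator select the Standard Model group, including its $\mathbb Z_6$ quotient and its hypercharge ratios.

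***vii)*** The solutions of (21) are exactly one chiral generation with its antiparticles. They have positive energy and helicity $\pm\frac12$, and they include a sterile neutrino.

## 7- Discussions, conclusions and perspectives

The proposal of [1], that a single field on a phase space with five canonical pairs describes a fermion generation, can be realized in a stronger form than the one stated there. The Poincaré group is an exact subgroup at $\hbar\neq0$, and the three commuting charges extend to the whole Standard Model group. The splitting $5=2+3$ has a spacetime origin: positive energy requires four pairs of signature $(2,2)$, and the fifth pair must join one side or the other.

This requires a change of interpretation. By theorem 1, the canonical variables cannot themselves be the components of a positive energy-momentum, which must be quadratic in them. In addition, the Poincaré and internal groups commute. They are linked only through the superalgebra (15) and the metric, so no evasion of the Coleman-Mandula theorem is needed.

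Three inputs remain.

- The reduction of $Spin(10)$ to $G$ uses a Poincaré invariant metric operator and the rule (18), which refines the prescription of [1]. It is not a dynamical mechanism of symmetry breaking.
- The first equation in (21) is a choice of spin ½ among the helicities in (8). It is motivated by the Weinberg-Witten theorem [28], which forbids massless particles with $|h|>\frac12$ from carrying the charge of a Lorentz covariant conserved current.
- The second equation in (21) is a choice of one generation. Replacing it with $(\boldsymbol y+i\boldsymbol p_y)^m\psi=0$ gives $m$ generations, and nothing proved here favours $m=3$.

A dynamical theory would have to account for these inputs, and to supply the gauge fields and the masses. The metaplectic group of the fifth pair commutes with both the Poincaré group and $Spin(10)$, so it is a candidate family symmetry for such a theory.

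## Appendix: Hermitian form of the field operator

Let $\boldsymbol v=(\boldsymbol p-\langle p\rangle\quad\boldsymbol x-\langle x\rangle)$ be the row of centred operators of a Gaussian state. Let $\Sigma$ be their covariance matrix and $\hat\eta=\eta\oplus\eta$. In [1, eq. (31)], the reduced operators are $\sqrt2\,\boldsymbol vR$, for a matrix $R$ which may be complex. The relations (28) and (33) of [1] give

$$\Sigma^{-1}=4R\hat\eta R^T.\tag{A.1}$$

Let $\kappa$ be the column of Clifford generators $(\alpha^\mu,\beta^\mu)$, which satisfy $[\kappa_A,\kappa_B]_+=2\hat\eta_{AB}$. The field operator of [1] is $\mathbb p=\sqrt2\,\boldsymbol vR\kappa$.

Every pure Gaussian state is the image of the oscillator ground state under an affine LCT [21]. So there is a canonical frame $\boldsymbol\xi$ in which it has zero means and covariance matrix $\frac12I$. Write $\boldsymbol v=\boldsymbol\xi T$ with $T$ real. Then $\Sigma=\frac12T^TT$, and $\mathbb p=\sum_A\boldsymbol\xi_A\gamma_A$ with $\gamma=\sqrt2\,TR\kappa$. By (A.1),

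$$[\gamma_A,\gamma_B]_+=4(TR\hat\eta R^TT^T)_{AB}=(T\Sigma^{-1}T^T)_{AB}=2\delta_{AB}.\tag{A.2}$$

The $\gamma_A$ generate a finite group acting irreducibly on $S$. Averaging over this group gives an inner product, unique up to scale, for which they are unitary. Since $\gamma_A^2=1$, they are also Hermitian. This proves (12).

## References

[1] R. T. Ranaivoson, R. Andriambololona, H. Rakotoson, R. Raboanary, *Linear Canonical Transformations in Relativistic Quantum Physics*, arXiv:1804.10053.

[2] R. Andriambololona et al., *Sterile neutrino existence suggested from LCT covariance*, J. Phys. Commun. 5 (2021).

[3] R. T. Ranaivoson et al., *Invariant quadratic operators associated with Linear Canonical Transformations and their eigenstates*, J. Phys. Commun. 6 (2022).

[4] R. T. Ranaivoson et al., *Quantum Phase Space Symmetry and Sterile Neutrinos*, arXiv:2502.16685.

[5] P. M. Randriantsoa et al., *Casimir operators for the relativistic quantum phase space symmetry group*, arXiv:2512.18262.

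[6] A. F. H. Rasamimanana et al., *Contractions of the relativistic quantum LCT group and the emergence of spacetime symmetries*, arXiv:2603.21333.

[7] R. Penrose, *Twistor algebra*, J. Math. Phys. 8 (1967) 345.

[8] G. Mack, I. Todorov, *Irreducibility of the ladder representations of U(2,2) when restricted to the Poincaré subgroup*, J. Math. Phys. 10 (1969) 2078.

[9] A. Bette, *Directly Interacting Massless Particles - a Twistor Approach*, arXiv:hep-th/9601017.

[10] I. Satake, *Holomorphic imbeddings of symmetric domains into a Siegel space*, Amer. J. Math. 87 (1965) 425.

[11] D. V. Alekseevsky, V. Cortés, *Classification of N-(super)-extended Poincaré algebras and bilinear invariants of the spinor representation of Spin(p,q)*, arXiv:math/9511215.

[12] R. Haag, J. Łopuszański, M. Sohnius, *All possible generators of supersymmetries of the S-matrix*, Nucl. Phys. B 88 (1975) 257.

[13] H. Georgi, S. L. Glashow, *Unity of all elementary-particle forces*, Phys. Rev. Lett. 32 (1974) 438.

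[14] H. Fritzsch, P. Minkowski, *Unified interactions of leptons and hadrons*, Ann. Phys. 93 (1975) 193.

[15] J. C. Baez, J. Huerta, *The algebra of grand unified theories*, Bull. Amer. Math. Soc. 47 (2010) 483.

[16] K. Krasnov, *Geometry of Spin(10) Symmetry Breaking*, arXiv:2209.05088.

[17] P. Żenczykowski, *From Clifford Algebra of Nonrelativistic Phase Space to Quarks and Leptons of the Standard Model*, arXiv:1505.03482.

[18] P. Woit, *Euclidean Twistor Unification*, arXiv:2104.05099.

[19] J. C. Baez, E. Bokor, L. Boyle, *Jordan Pair Quantum Theory and the Standard Model*, arXiv:2607.10833.

[20] K. Krasnov, *Twisted Dirac Zero Modes on the Canonical Bundle of CP1×CP2 and the Fermions of One Generation*, arXiv:2612.05745.

[21] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press (1989).

[22] M. Born, *Reciprocity theory of elementary particles*, Rev. Mod. Phys. 21 (1949) 463.

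[23] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press (1989), chapter I.

[24] E. P. Wigner, *On unitary representations of the inhomogeneous Lorentz group*, Ann. Math. 40 (1939) 149.

[25] G. W. Mackey, *Induced Representations of Groups and Quantum Mechanics*, Benjamin (1968).

[26] R. Howe, C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979) 72.

[27] M. Günaydin, S. J. Hyun, *Unitary lowest weight representations of the noncompact supergroup OSp(2n/2m,R)*, J. Math. Phys. 29 (1988) 2367.

[28] S. Weinberg, E. Witten, *Limits on massless particles*, Phys. Lett. B 96 (1980) 59.
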